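# Global equivalence of covariant and dynamic reduction, and its exact obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay-Balmaz and Ratiu proved that covariant and dynamic reduction agree locally for invariant first-order Lagrangians on principal bundles. We prove a global equivalence for arbitrary curvature, arbitrary order, any free proper action on a fibre bundle, and suitable Wess–Zumino terms. For compact connected groups we then determine exactly which invariant, locally variational field equations have a gauge-covariant variational dynamic formulation. On principal bundles the criterion is explicit.

## 1. Known results and new results

Let spacetime be $X=I\times M$, with $I$ an open interval and $\dim M=n\ge1$.

### Known results

To an invariant Lagrangian density on a principal $G$-bundle $I\times P_M$, Gay-Balmaz and Ratiu attach a gauge-invariant Lagrangian on $T\mathcal Gau(P_M)\times\mathcal Conn(P_M)$. Their main theorem [GR, Theorem 6.6] is an equivalence of eight statements. It identifies the affine Euler–Poincaré reduction of this Lagrangian with the covariant reduction of [CRS]. Their Lagrangian is defined globally, but the equivalence has four restrictions:

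1. It holds over a trivializing open set, with the flat connection of the trivialization as reference connection.
2. The Lagrangian has order one.
3. The configuration bundle is principal, and the symmetry group is its structure group.
4. There is a strictly invariant Lagrangian.

Castrillón López and Marsden [CM] compare covariant reduction with a different dynamic reduction, also at first order and for flat connections. To my knowledge these are the best previous comparison theorems. The covariant side alone has been extended to free proper actions at first order [EGHR], to higher order on principal bundles [CRA], and to Hamiltonian reduction by subgroups [BC]. Reconstruction in these works requires flatness.

Restriction 4 excludes nontrivial Wess–Zumino terms. The known criterion for making the *action* of such a term gauge invariant, using forms built from the connection and its curvature, is that the term have a closed equivariant extension [HS, FS]. See [HW] for general local Lagrangians in the principal sigma model. On $P_M$ this criterion excludes every nonzero class of degree $n+2$, because $H_G^*(P_M)=H^*(M)$.

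### New results

- **Theorem A** proves the eightfold equivalence without restrictions 1–3, and allows "admissible" Wess–Zumino terms. The dynamic solutions correspond exactly to the covariant solutions with $i_{\partial_t}F_A=0$. There is no flatness or holonomy condition.
- **Theorem B** determines how far restriction 4 can be removed, for compact connected $G$. An invariant, locally variational equation has a gauge-covariant variational coupling to spatial connections if and only if its cohomology class extends over the $n$-skeleton of $M\times BG$. Necessity is proved for all local couplings, with no ansatz. For free actions, Theorem A covers every equation satisfying this condition.
- **Theorem C** computes the condition on every principal bundle. For semisimple $G$ it always holds when $n\le3$, and it can fail when $n=4$.

The proofs use several classical ideas: the Stückelberg construction, the radial gauge, the Cartan model, truncation as in Bott's vanishing theorem, and Haefliger's use of spaces of germs.

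## 2. Coupling to a spatial connection

Let $M$ be connected, with volume form $\mu_M$, and put $\mu=dt\wedge\mu_M$. Let a Lie group $G$ act on the right on a fibre bundle $Y_M\to M$, preserving each fibre. Put $Y=I\times Y_M$. Cohomology has real coefficients. All variations have compact support in $X$, so variations of integrals make sense even when the integrals diverge.

A *source form* $\mathcal E$ assigns to a local section $s$ and a vertical vector $w$ at $s(x)$ an element $\mathcal E(s)\cdot w\in\Lambda^{n+1}T_x^*X$. It is linear in $w$ and depends smoothly on a finite jet of $s$. It is *locally variational* if, locally on $Y$, it is the Euler–Lagrange form $\mathsf{EL}(\mathcal L)$ of a Lagrangian density.

A closed $(n+2)$-form $\vartheta$ on $Y$ defines the source form
$$\mathsf S(\vartheta)(s)\cdot w=\vartheta(w,Ts\,\cdot,\dots,Ts\,\cdot).$$
Where $\vartheta=d\lambda$, Cartan's formula shows that this is the Euler–Lagrange form of $s\mapsto s^*\lambda$. So $\mathsf S(\vartheta)$ is locally variational.

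Let $Q$ be a principal $G$-bundle over an open set $V\subset M$, with connection $\Gamma$. We also write $\Gamma$ for its pullback to $I\times Q$. Put
$$Y_Q=(Q\times_VY_M)/G .$$
Sections of $I\times Y_Q$ are equivariant maps $\psi:I\times Q\to Y$ over $I\times V$. When $Q=Y_M=P_M$, they are curves in $\mathcal Gau(P_M)$.

### Lagrangians

Fix a product Riemannian metric on $X$. Given a principal connection $A$ over an open subset of $X$ and a point $q$ over $x$, let $r_q^A$ be the local section obtained by parallel transport of $q$ along geodesics from $x$.

**Lemma 1.** The construction commutes with isomorphisms, and $r^A_{qg}=r^A_q\,g$. If $A$ is flat, $r_q^A$ is parallel. The jet $j_x^kr^A_q$ is a smooth function of $q$ and $j_x^{k-1}A$, and $j_x^1r_q^A=\operatorname{Hor}^A_q$.

*Proof.* Only the dependence on $j^{k-1}_xA$ needs an argument. Use normal coordinates $u$ at $x$ and a trivialization with $q=(x,e)$. Write $r^A_q(u)=(u,\exp\zeta(u))$. The transport equation is
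$$\frac{e^{\operatorname{ad}\zeta}-1}{\operatorname{ad}\zeta}\,(u^i\partial_i\zeta)=-u^iA_i(u).$$
Let $\zeta_j$ be the Taylor term of degree $j$. The equation expresses $j\zeta_j$ as a polynomial in $\zeta_1,\dots,\zeta_{j-1}$ and $j_x^{j-1}A$. ∎

For an invariant density $\mathcal L:J^kY\to\Lambda^{n+1}T^*X$, $k\geq1$, define
$$\mathcal L_\Gamma(\psi)(x)=\mathcal L\big(j_x^k(\psi\circ r_q^\Gamma)\big).$$
By invariance this is independent of $q$. It is a Lagrangian density of order $k$ on $I\times Y_Q$. It is independent of the metric if $k=1$ or $\Gamma$ is flat.

### Wess–Zumino terms

Let $\mathcal C=(S\mathfrak g^*\otimes\Omega(Y_M))^G$ be the Cartan complex. Its elements are equivariant polynomials $a(\phi)$ in $\phi\in\mathfrak g$, where $\phi$ has degree two. The differential is $d_Ga=da-i_{\phi_Y}a$. Write $a_0=a(0)$.

For any fibre bundle, let $\mathcal F^p\Omega$ be the ideal generated by pullbacks of $p$-forms on the base. Put
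$$\mathcal F^p\mathcal C=\sum_j\big(S^j\mathfrak g^*\otimes\mathcal F^{p-2j}\Omega(Y_M)\big)^G .$$

The Cartan map $a\mapsto a_\Gamma\in\Omega(Y_Q)$ substitutes $F_\Gamma$ for $\phi$ and evaluates on horizontal lifts for $Q\times_VY_M\to Y_Q$. It is a natural chain map [BGV, §7.6]. It preserves the filtrations, because $F_\Gamma$ is a horizontal two-form and forms pulled back from $M$ are unchanged.

**Definition.** An element $\Theta\in\mathcal C^{n+2}$ is *admissible* if $d_G\Theta\in\mathcal F^{n+1}\mathcal C$.

Over an $n$-dimensional base, $\mathcal F^{n+1}\Omega=0$. So for admissible $\Theta$ all the forms $\Theta_\Gamma$ are closed, including $\Theta_0$. We pull them back along the projection that forgets $t$.

**Definition.** A *dynamic gauging* of a source form $\mathcal E$ on $Y$ assigns to each $(Q,\Gamma)$, over each open $V\subset M$, a locally variational source form $\mathcal E_\Gamma$ on $I\times Y_Q$. The assignment must commute with restrictions and isomorphisms, and must give $\mathcal E$ for the trivial bundle with its trivial connection.

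No continuity in $\Gamma$ is required, and neither is a gauge-invariant action. Any gauge-invariant local density extending $\mathcal L$, such as that of [GR], gives a dynamic gauging of $\mathsf{EL}(\mathcal L)$. The constructions above prove the following.

**Proposition 2.** If $\mathcal L$ is invariant and $\Theta$ is admissible, then
$$\mathcal E_\Gamma=\mathsf{EL}(\mathcal L_\Gamma)+\mathsf S(\Theta_\Gamma)$$
is a dynamic gauging of $\mathsf{EL}(\mathcal L)+\mathsf S(\Theta_0)$.

For $V=M$, the associated mechanical system has the sections of $Y_Q$ as configurations. Its Lagrangian and magnetic two-form are
$$L(t,j_t^k\psi,\Gamma)=\int_Mi_{\partial_t}\mathcal L_\Gamma(\psi),\qquad 
\beta_\Gamma(w,w')=\int_M\Theta_\Gamma(w,w',T\psi_t\,\cdot,\dots,T\psi_t\,\cdot).$$
Here $j_t^k$ denotes the jet in time. By naturality, both are invariant under $(\psi,\Gamma)\mapsto(\psi\circ\chi,\chi^*\Gamma)$ for $\chi\in\mathcal Gau(Q)$.

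## 3. The global equivalence

In this section the action is free and proper, $\mathcal L$ is invariant of order $k$, and $\Theta$ is admissible. The choice $\Theta=0$ is allowed.

Let $\varpi:Y\to\Sigma=Y/G$ be the quotient. Fix a connection $\omega$ on $Y_M\to Y_M/G$, pull it back to $Y$, and call its curvature $R$. The symbols $\nabla$, $D_t$ and $D$ denote the $\omega$-covariant differential, time derivative and variation.

### Covariant reduction

A *reduced field* is a section $\rho$ of $\Sigma\to X$ together with a connection $A$ on the principal bundle $P^\rho=\varpi^{-1}(\rho(X))\to X$. Equivalently, it is a pair $(\rho,\sigma)$ with
$$\sigma=\rho^*\omega-A\in\Omega^1(X,\operatorname{ad}P^\rho).$$
Define
$$\ell(\rho,\sigma)(x)=\mathcal L(j_x^kr_y^A),\qquad y\in P^\rho_x .$$
By Lemma 1 this depends smoothly on $j^k\rho$ and $j^{k-1}\sigma$. It is the usual reduced Lagrangian when $k=1$ or $A$ is flat.

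An invariant vector field $w$ along $P^\rho$, vertical over $X$, is determined by $v=T\varpi(w)$ and $\eta=\omega(w)$. Evaluate $(i_w\Theta)(F_A)$ on $A$-horizontal lifts. This gives an $(n+1)$-form on $X$, which we write as
$$\mathcal W(v,\eta)=\big(\langle W_\rho,v\rangle+\langle W_{\mathfrak g},\eta\rangle\big)\mu .$$

A field $\psi:I\times Q\to Y$ determines $\rho$ by projection, and is an isomorphism onto $P^\rho$. Its reduced field is $(\rho,A)$ with $A=\psi_*\Gamma$. This isomorphism preserves radial sections, horizontal lifts and curvature. Hence
$$\mathcal L_\Gamma(\psi)=\ell(\rho,\sigma),\qquad \mathsf S(\Theta_\Gamma)(\psi)\cdot w=\mathcal W(v,\eta).\tag{1}$$

### Dynamic reduction

Write $\sigma=\xi\,dt+\gamma$. Let $\Gamma_t=\rho_t^*\omega-\gamma_t$ be the restriction of $A$ to time $t$. We have
$$F_A=\rho^*R-\nabla\sigma+\tfrac12[\sigma,\sigma].\tag{2}$$
Therefore $i_{\partial_t}F_A=0$ is equivalent to the advection equation
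$$D_t\gamma=d^{\Gamma_t}\xi+R(\dot\rho,T\rho_t\,\cdot).\tag{3}$$
It holds whenever $A=\psi_*\Gamma$.

Use (3) and its derivatives to eliminate all time derivatives of $\gamma$ from $\ell$. Contract with $\partial_t$ and integrate over $M$, and call the result $l$. By (1),
$$L(t,j_t^k\psi,\Gamma)=l(t,j_t^k\rho,j_t^{k-1}\xi,\gamma_t).\tag{4}$$

The variables on the right determine $(j_t^k\psi,\Gamma)$ exactly up to $\mathcal Gau(Q)$. Indeed, $\rho_t$ determines $\psi_t$ up to a unique gauge transformation. Once $\psi_t$ is chosen, $\gamma_t$ determines $\Gamma$, and $\dot\psi=\operatorname{Hor}^\omega\dot\rho+\xi_Y$ determines the time derivatives recursively. So $l$ is the reduction of $L$ by the gauge group.

Variational derivatives are defined by integration by parts in space and time:
$$\delta\!\int_X\ell=\int_X\Big(\Big\langle\frac{\delta\ell}{\delta\rho},\delta\rho\Big\rangle+\Big\langle\frac{\delta\ell}{\delta\sigma},D\sigma\Big\rangle\Big)\mu,$$
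and likewise for $\int l\,dt$ with independent variables $\rho,\xi,\gamma$. The operator $\operatorname{div}^A$ is minus the formal adjoint of $d^A$, and $\operatorname{ad}^*_\xi$ is the transpose of $\operatorname{ad}_\xi$.

**Theorem A.**

**(1)** Let $Q\to M$ be any principal $G$-bundle, $\Gamma$ any connection on it, and $\psi:I\times Q\to Y$ a field. The following are equivalent.

(i) For all variations of $\psi$,
$$\delta\!\int L\,dt+\int\beta_\Gamma(\delta\psi,\dot\psi)\,dt=0 .$$

(ii) The Euler–Lagrange expression of $L(\cdot,\cdot,\Gamma)$ along the curve $\psi_t$ equals $\beta_\Gamma(\dot\psi,\cdot)$.

(iii) $\delta\int l\,dt+\int_X\mathcal W(v,\eta)=0$ for all variations of the form
$$\delta\rho=v,\quad D\xi=D_t\eta-[\xi,\eta]+R(v,\dot\rho),\quad D\gamma=d^{\Gamma_t}\eta+R(v,T\rho_t\,\cdot).$$

(iv) The dynamic reduced equations hold:
$$(D_t+\operatorname{ad}_\xi^*)\frac{\delta l}{\delta\xi}+\operatorname{div}^{\Gamma_t}\frac{\delta l}{\delta\gamma}=W_{\mathfrak g},$$
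$$\frac{\delta l}{\delta\rho}+\Big\langle\frac{\delta l}{\delta\xi},R(\cdot,\dot\rho)\Big\rangle+\Big\langle\frac{\delta l}{\delta\gamma},R(\cdot,T\rho_t)\Big\rangle=-W_\rho .$$

(v) For all variations of $\psi$,
$$\delta\!\int_X\mathcal L_\Gamma(\psi)+\int_X\mathsf S(\Theta_\Gamma)(\psi)\cdot\delta\psi=0 .$$

(vi) $\mathcal E_\Gamma(\psi)=0$.

(vii) $\delta\int_X\ell+\int_X\mathcal W(v,\eta)=0$ for all variations of the form
$$\delta\rho=v,\qquad D\sigma=d^A\eta+R(v,T\rho\,\cdot).$$

(viii) The covariant reduced equations hold:
$$\operatorname{div}^A\frac{\delta\ell}{\delta\sigma}=W_{\mathfrak g},\qquad 
\frac{\delta\ell}{\delta\rho}+\Big\langle\frac{\delta\ell}{\delta\sigma},R(\cdot,T\rho)\Big\rangle=-W_\rho .$$

**(2)** Reduction is a bijection from isomorphism classes of solutions $(Q,\Gamma,\psi)$ onto the global solutions $(\rho,A)$ of (viii) with $i_{\partial_t}F_A=0$. For fixed $(Q,\Gamma)$, the field $\psi$ is determined up to a time-independent automorphism of $(Q,\Gamma)$.

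*Proof.* (1) Take a variation $\psi_\varepsilon$, and put $v=T\varpi(\delta\psi)$ and $\eta=\omega(\delta\psi)$. Every compactly supported pair $(v,\eta)$, with $v$ vertical over $X$, arises in this way.

Regard $\varepsilon$ as an extra base coordinate. The pullbacks of $\omega$ and $\Gamma$ then differ by $\eta\,d\varepsilon+\sigma$, and the curvature of $\Gamma$ is annihilated by $\partial_\varepsilon$. Contracting the identity (2) for this enlarged base with $\partial_\varepsilon$ gives
$$D\sigma=\nabla\eta-[\sigma,\eta]+R(v,T\rho\,\cdot).$$
This is the variation in (vii). Its time and space components are those in (iii).

Every $\psi_\varepsilon$ satisfies (3), so (1) and (4) hold along the whole variation. Thus the left sides of (i), (iii), (v) and (vii) are the same linear functional of $(v,\eta)$. This remains true for $k\ge2$, where the individual variational derivatives of $l$ and $\ell$ can differ. Integration by parts and the fundamental lemma of the calculus of variations turn the four principles into (ii), (iv), (vi) and (viii), respectively.

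(2) Let $(\rho,A)$ satisfy $i_{\partial_t}F_A=0$. Let $(Q,\Gamma)$ be the restriction of $(P^\rho,A)$ to a time $t_0$. Define $\psi:I\times Q\to P^\rho$ by parallel transport along the time lines. Then
$$i_{\partial_t}\psi^*A=0,\qquad \partial_t(\psi^*A)=i_{\partial_t}\psi^*F_A=0 .$$
So $\psi^*A=\Gamma$. By part (1), $\psi$ is a solution exactly when $(\rho,A)$ satisfies (viii).

If $(Q',\Gamma',\psi')$ has the same reduced field, then $\psi'^{-1}\psi$ preserves the connections. The time lines are horizontal, so this isomorphism is independent of $t$. ∎

**The theorem of [GR].** Take $k=1$, $\Theta=0$, $Y_M=Q=P_M$ and $\omega=\Gamma=\Gamma_0$. Then $\rho$ is absent, $\psi_t$ is a gauge transformation $\varphi_t$, and $L$ is their Lagrangian. Also $\xi=\dot\varphi\varphi^{-1}$ and $\gamma=\Gamma_0-\varphi_*\Gamma_0$. Replace $M$ by an open set with a $\Gamma_0$-parallel section $s_0$, and put $s=\psi\circ s_0$. Part (1) becomes [GR, Theorem 6.6].

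**A curved example.** On the Hopf bundle $S^3\to S^2$, take $\ell=\frac12(|\xi|^2-|\gamma|^2)\mu$ and $\Gamma=\omega$. The field $\psi(t,q)=qe^{iu}$ is a solution exactly when $\ddot u=\Delta u$. These global solutions live on a bundle with no global section and no flat connection.

## 4. The exact obstruction

From now on $G$ is compact and connected. The action need not be free. Assume that $M$ and the fibre of $Y_M$ are interiors of compact manifolds with possibly empty boundary. Let $M_0\subset M$ be the compact complement of an open collar, so $M_0=M$ if $M$ is closed.

### The class of an equation

We use the following solution of the inverse problem of the calculus of variations [T, AD, S].

On the total space $Y'$ of a bundle over an $(n+1)$-manifold, let $\mathcal A^p$ be the sheaf of horizontal $p$-forms depending locally on finite jets. Let $\mathcal V$ be the sheaf of locally variational source forms. The sequence
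$$0\to\mathbb R\to\mathcal A^0\to\cdots\to\mathcal A^{n+1}\xrightarrow{\ \mathsf{EL}\ }\mathcal V\to0\tag{5}$$
is exact. Its iterated connecting map defines $c(\mathcal E)\in H^{n+2}(Y')$. For closed $\vartheta$ we have $c(\mathsf S(\vartheta))=[\vartheta]$. If $\mathcal E$ has finite order, then $c(\mathcal E)=0$ exactly when $\mathcal E$ has a global Lagrangian of finite order.

Exactness of (5) is a local statement. Consequently $c(\mathcal E)$ is defined in sheaf cohomology even if the base manifold is not Hausdorff, and it commutes with restriction to open sets.

### Statement

Choose a principal $G$-bundle $\widetilde B\to B$ over a closed manifold, with $\widetilde B$ being $(n+1)$-connected. A Stiefel manifold will do. Choose a connection $\theta$ on it and a point over $b_0\in B$. The bundle
$$Y_B=(\widetilde B\times Y_M)/G\longrightarrow M\times B$$
restricts to $Y_M$ over $M=M\times\{b_0\}$.

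Give $M\times B$ a product triangulation in which $M_0\times B$ and $M_0\times\{b_0\}$ are subcomplexes. Let $K\supset M_0$ be the $n$-skeleton of $M_0\times B$.

**Theorem B.** For a $G$-invariant, locally variational source form $\mathcal E$ of finite order on $Y$, the following are equivalent.

(a) $\mathcal E$ has a dynamic gauging.

(b) $c(\mathcal E)$ lies in the image of
$$H^{n+2}(Y_B|_K)\longrightarrow H^{n+2}(Y_M|_{M_0})\cong H^{n+2}(Y).$$

(c) $\mathcal E=\mathsf{EL}(\mathcal L)+\mathsf S(\Theta_0)$ for an invariant Lagrangian $\mathcal L$ of finite order and an admissible $\Theta$.

Proposition 2 is the implication (c) ⇒ (a).

### Proof of (a) ⇒ (b)

**Step 1: a universal equation.** Let $Z$ be the étale space of germs of smooth maps from $M$ to $B$. It is a non-Hausdorff $n$-manifold. The evaluation map
$$\operatorname{ev}:Z\to M\times B,\qquad \operatorname{germ}_mh\mapsto(m,h(m)),$$
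is continuous. Put $Y_Z=\operatorname{ev}^*Y_B$.

The germs of a smooth map $h:V\to B$ form an open set $Z_h\cong V$. Over this set, $Y_Z=Y_{h^*\widetilde B}$. The gauging gives a source form $\mathcal E_{h^*\theta}$ on $I\times Y_Z|_{Z_h}$.

On $Z_h\cap Z_{h'}$ the maps $h$ and $h'$ agree, so these source forms agree. They define a section of $\mathcal V$ on $I\times Y_Z$. Restricting its class to one time gives
$$\tilde c\in H^{n+2}(Y_Z).$$
Over the copy of $M$ formed by the germs of the constant map $b_0$, this class is $c(\mathcal E)$.

**Step 2: lifting $K$ to $Z$.** We construct a continuous map $\lambda:K\to Z$ that is the constant germ $b_0$ on $M_0$, such that $\operatorname{ev}\circ\lambda$ is homotopic to the inclusion relative to $M_0$.

We use general position for maps [RS, Chapter 5]. A map from a compact polyhedron of dimension at most $n$ to a PL $n$-manifold is homotopic to a nondegenerate PL map, relative to any subpolyhedron on which it is already PL and nondegenerate. Thus the projection $K\to M$ is homotopic, relative to $M_0$, to a map $f$ that embeds every simplex of a subdivision of $K$.

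Let $b:K\to B$ be the other projection. Embed $B$ in $\mathbb R^N$, and let $\tau$ be a smooth retraction of its open $\varepsilon$-neighbourhood onto $B$. We choose, continuously in $z\in K$, a germ at $f(z)$ of an $\mathbb R^N$-valued map whose value is within $\varepsilon$ of $b(z)$. On $M_0$ take the constant germ. Proceed by induction on the dimension of the remaining simplices $\Delta$.

Since $f|_\Delta$ is an embedding, the germs already chosen on $\partial\Delta$ form a section of the sheaf of smooth maps over the compact set $f(\partial\Delta)$. Such a section is represented by a smooth map $h_0$ on a neighbourhood $V_0$ of that set. Shrink $V_0$ so that
$$|h_0\circ f-b|<\varepsilon\quad\text{on }\Delta\cap f^{-1}(V_0).$$
By Tietze extension and smooth approximation, there is a smooth $h_1:M\to\mathbb R^N$ with $|h_1\circ f-b|<\varepsilon$ on $\Delta$.

Take a cutoff $0\le\chi\le1$, supported in $V_0$ and equal to one near $f(\partial\Delta)$. The germs of $\chi h_0+(1-\chi)h_1$ along $f(\Delta)$ extend the previous choice. They satisfy the estimate by convexity. This completes the induction.

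Compose all these germs with $\tau$ to obtain $\lambda$. The homotopy of $f$, together with the straight-line homotopy followed by $\tau$, gives the required homotopy.

**Step 3: pulling back.** The covering homotopy theorem gives $\lambda^*Y_Z\cong Y_B|_K$, by an isomorphism that is the identity over $M_0$. Sheaf cohomology with constant coefficients pulls back under arbitrary continuous maps. On $Y_B|_K$ it agrees with singular cohomology. The pullback of $\tilde c$ is the extension required in (b). ∎

### Proof of (b) ⇒ (c)

Let $U\subset M\times B$ be an open neighbourhood that deformation retracts onto $K$. Put $\mathcal D=\Omega(Y_B|_U)$, filtered by form degree on $U$. The Cartan map for $\theta$ is a filtered chain map $\kappa:\mathcal C\to\mathcal D$.

**Step 1: spectral sequences.** Let $\mathcal H^q$ be the flat bundle of fibre cohomology on $M$. The connected group $G$ acts trivially on it, so its pullback is the fibre cohomology of $Y_B$. For $\mathcal D$ we have the de Rham spectral sequence of a fibre bundle, with
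$$E_2^{p,q}(\mathcal D)=H^p(U;\mathcal H^q).$$

In $\mathcal C$ the contraction term raises filtration by two. Taking invariants is exact, by averaging. Therefore
$$E_1^{p,q}(\mathcal C)=\bigoplus_{2j+i=p}(S^j\mathfrak g^*)^G\otimes\Omega^i(M;\mathcal H^q),\tag{6}$$
and $d_1$ is the de Rham differential on $M$.

On this page $\kappa$ substitutes $F_\theta$ in the invariant polynomials. By the Chern–Weil and Künneth theorems,
$$E_2^{p,q}(\mathcal C)=H^p(M\times B;\mathcal H^q)\qquad(p\le n),$$
and $\kappa$ is restriction to $U\simeq K$. Since $K$ is an $n$-skeleton, $E_2^{p,q}(\kappa)$ is bijective for $p<n$ and injective for $p=n$.

**Step 2: the mapping cone.** Put
$$\mathcal K^m=\mathcal C^m\oplus\mathcal D^{m-1},\qquad\partial(a,b)=(d_Ga,\ \kappa a-db),$$
with the shifted filtration
$$\mathcal F^p\mathcal K=\mathcal F^p\mathcal C\oplus\mathcal F^{p-1}\mathcal D .$$
Its $E_1$ page is the mapping cone of $E_1(\kappa)$. Hence there is an exact sequence
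$$E_2^{p-1,q}(\mathcal C)\to E_2^{p-1,q}(\mathcal D)\to E_2^{p,q}(\mathcal K)\to E_2^{p,q}(\mathcal C)\to E_2^{p,q}(\mathcal D).$$
By Step 1, $E_2^{p,q}(\mathcal K)=0$ for $p\le n$. The filtration is finite in each degree. So every cocycle of $\mathcal K$ is cohomologous to one in $\mathcal F^{n+1}\mathcal K$.

Let $u\in\mathcal D^{n+2}$ be a closed form representing the extension in (b). Apply the last statement to the cocycle $(0,u)$. We obtain $a\in\mathcal C^{n+2}$ and $b\in\mathcal D^{n+1}$ with
$$d_Ga\in\mathcal F^{n+1}\mathcal C,\qquad e:=u-\kappa a+db\in\mathcal F^n\mathcal D .$$
In particular $a$ is admissible.

**Step 3: absorbing $e$.** Restrict to the open set $M'=U\cap(M\times\{b_0\})\supset M_0$. There $\kappa a=a_0$ is closed, so $e$ is closed.

Choose $\chi\in C_c^\infty(M')$ equal to one near $M_0$. The form $\chi e$ is closed on $Y_M$, because
$$d\chi\wedge e\in\mathcal F^{n+1}\Omega(Y_M)=0 .$$
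Its $G$-average $\bar e$ is closed, invariant, cohomologous to $\chi e$, and lies in $\mathcal F^n$. Thus $d_G\bar e\in\mathcal F^{n+2}\mathcal C$, and $\Theta=a+\bar e$ is admissible. The equality $[\Theta_0]=c(\mathcal E)$ holds over $M_0$, and hence over $M$.

Finally, $\mathcal E-\mathsf S(\Theta_0)$ is invariant and has class zero. It therefore has a global Lagrangian of finite order. Averaging this Lagrangian over $G$ gives $\mathcal L$. ∎

**Remark.** The obstruction comes entirely from curvature. The last paragraph writes any invariant, locally variational $\mathcal E$ as $\mathsf{EL}(\mathcal L)+\mathsf S(\vartheta)$, where $\vartheta$ is an invariant representative of $c(\mathcal E)$. For flat $\Gamma$ the form $\vartheta_\Gamma$ is closed, and the proof of Theorem A(1) applies unchanged.

## 5. Principal bundles

Let $Y_M=P_M$ be any principal $G$-bundle, with connection $\omega$ and curvature $R$.

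We use the theorem of Chevalley and Cartan [GHV]. The algebra $(S\mathfrak g^*)^G$ is polynomial on homogeneous generators $p_1,\dots,p_r$, of degrees $m_i$. Their Chern–Simons forms $\mathrm{cs}_i\in\Omega^{2m_i-1}(P_M)$ satisfy $d\,\mathrm{cs}_i=p_i(R)$. On each fibre they restrict to bi-invariant forms that freely generate the exterior algebra $H^*(G)$.

Call $i$ *abelian* if $m_i=1$. Let $\mathcal J$ consist of all singletons $\{i\}$ and all sets of two or three abelian indices. Write $\mathrm{cs}_J=\bigwedge_{i\in J}\mathrm{cs}_i$.

**Theorem C.** An invariant, locally variational source form $\mathcal E$ of finite order on $I\times P_M$ has a dynamic gauging if and only if
$$c(\mathcal E)=\Big[\sum_{J\in\mathcal J}\alpha_J\wedge\mathrm{cs}_J\Big]\tag{7}$$
for closed forms $\alpha_J$ on $M$. For semisimple $G$ this says $c(\mathcal E)=\big[\sum_i\alpha_i\wedge\mathrm{cs}_i\big]$.

*Proof.* **A model.** The equivariant Chern–Simons forms are
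$$x_i=m_i\int_0^1p_i(\omega,F_s,\dots,F_s)\,ds,\qquad F_s=(1-s)\phi+s\,d\omega+\tfrac{s^2}{2}[\omega,\omega].$$
The transgression formula, applied to $\omega$ and the universal connection of the Weil algebra, gives
$$(x_i)_0=\mathrm{cs}_i,\qquad y_i:=d_Gx_i=p_i(R)-p_i(\phi).$$

Treating $x_i$ and $y_i$ as free generators, form
$$\mathcal M=\Omega(M)\otimes\Lambda(x_1,\dots,x_r)\otimes\mathbb R[y_1,\dots,y_r],\qquad dx_i=y_i .$$
Give a monomial filtration equal to its total degree minus the degree of its $x$-part.

The natural map $\mathcal M\to\mathcal C$ is filtered. By (6) it is an isomorphism on $E_1$, since $y_i=p_i(R)-p_i$ is an invertible change of polynomial generators over $\Omega(M)$. Hence
$$\mathcal M/\mathcal F^{n+1}\longrightarrow\mathcal C/\mathcal F^{n+1}\tag{8}$$
induces an isomorphism in cohomology.

**Sufficiency.** If $J\in\mathcal J$ and $i\in J$, then $\deg x_{J\setminus\{i\}}\le2$. So, in total degree $n+2$,
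$$d\sum_{J\in\mathcal J}\alpha_Jx_J\equiv\sum_{J\in\mathcal J}(d\alpha_J)x_J\pmod{\mathcal F^{n+1}}.\tag{9}$$
Closed coefficients therefore give an admissible $\Theta$ with $[\Theta_0]=c(\mathcal E)$. The last paragraph of the proof of Theorem B then gives condition (c).

**Necessity.** By Theorem B, $c(\mathcal E)=[\Theta_0]$ with $\Theta$ admissible. Setting $\phi=0$ is a chain map $\mathcal C/\mathcal F^{n+1}\to\Omega(P_M)$. By (8), we may therefore assume that $\Theta$ comes from some $z\in\mathcal M^{n+2}$ with $dz\in\mathcal F^{n+1}$.

Since $dz$ has degree $n+3$, the $x$-part of each of its monomials has degree at most two. It is thus a product of at most two abelian generators.

Consider the Koszul homotopies
$$h'=\sum_{m_i=1}x_i\frac{\partial}{\partial y_i},\qquad h''=\sum_{m_i>1}x_i\frac{\partial}{\partial y_i}.$$
The derivation $dh'+h'd$ multiplies a monomial by its number $N'$ of abelian factors $x_i,y_i$. Likewise $dh''+h''d$ multiplies it by the number $N''$ of its other factors $x_i,y_i$. The differential preserves both numbers, and the filtration is spanned by monomials. So we may treat each bihomogeneous component of $z$ separately.

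- If $N'>0$, then $z$ differs from $h'dz/N'$ by an exact element. Each $x$-part of $h'dz$ is a product of one, two or three abelian generators.
- If $N'=0<N''$, then $dz$ contains no $x_i$. So $z$ differs by an exact element from $h''dz/N''$, which is linear in the $x_i$.
- If $N'=N''=0$, then $z\in\Omega^{n+2}(M)=0$.

Now set $\phi=0$, so that $x_i\mapsto\mathrm{cs}_i$ and $y_i\mapsto p_i(R)$. We obtain a closed representative $\sum_{J\in\mathcal J}\alpha_J\wedge\mathrm{cs}_J$ of $c(\mathcal E)$. By (9), $\sum d\alpha_J\wedge\mathrm{cs}_J=0$. The $\mathrm{cs}_J$ are pointwise independent on the fibres, so every $d\alpha_J$ vanishes. ∎

**Corollary.** Let $\mathcal E$ be as in Theorem C. If $n=1$, or if $G$ is semisimple and $n\le3$, then $\mathcal E$ has a dynamic gauging and Theorem A applies to it. Both dimension bounds are sharp, even when $M$ is a ball.

*Proof.* If $n=1$, every closed invariant three-form $\vartheta$ is admissible, since $d_G\vartheta\in\mathcal F^2$.

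For the semisimple case, the map $\Omega(M)\otimes\Lambda(\mathrm{cs}_i)\to\Omega(P_M)$ is an isomorphism on $E_1$, hence in cohomology. A product of two generators has degree at least $6>n+2$. So every class of degree $n+2$ has a representative linear in the $\mathrm{cs}_i$. Its coefficients are closed, as above.

For sharpness take $P_M=M\times G$ and $\mathcal E=\mathsf{EL}(\mathcal L)+\mathsf S(\vartheta)$, with $\mathcal L$ any invariant Lagrangian, in either of these cases:

- $n=2$, $G=U(2)$, and $\vartheta$ is the product of the bi-invariant generators of degrees one and three;
- $n=4$, $G=SU(2)\times SU(2)$, and $\vartheta$ is the product of the two generators of degree three.

In degree at least four, a class of the form (7) restricts on a fibre to a linear combination of the generators. Neither product is such a combination. ∎

For example, take $n=3$, $G=SU(3)$ and the degree-five Wess–Zumino–Witten term [WZ, W]. Its equations have no global Lagrangian, and its class has no closed equivariant extension. It nevertheless satisfies (7), so its covariant and dynamic reductions are globally equivalent for every spatial connection.
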